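\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Exponential Lower Bounds on the Sub-packetization Level of MDS Codes With Near-Optimal Repair Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known long MDS array codes with repair bandwidth at most $1+\epsilon$ times the cut-set bound have a sub-packetization level $N$ that is exponential in $1/\epsilon$. The known exponential lower bounds for array codes, however, require $\epsilon=0$. We prove a generic inequality for polymatroids and use it to show that, for a fixed number $r$ of parities, $N\ge 2^{\Omega(\min\{n,1/\epsilon\})}$ for every MDS code of length $n$ whose parity nodes send a near-optimal number of their stored symbols. The code may be nonlinear, the alphabet is arbitrary, and the other helpers may send arbitrary functions of their contents. For a linear $\epsilon$-MSR code, a single helper that sends stored symbols already forces the bound. By a second method, we obtain the same order of growth for all linear repair schemes of codes with simultaneously diagonalizable parity-check blocks, such as the usual optimal-update codes. For the first and the last of these classes, existing constructions match the bounds up to a constant factor in the exponent. The case of linear codes outside these classes remains open.
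\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} $(n,k)$ maximum distance separable (MDS) array code stores $N$ symbols in each of $n$ nodes so that any $k$ nodes determine the file. The number $N$ is the \textit{sub-packetization level}, and $r=n-k$ is the number of parities. When one node fails, the other $n-1$ nodes act as helpers, and the total amount they send is the \textit{repair bandwidth}. By the cut-set bound of Dimakis \textit{et al.} \cite{Dimakis}, it is at least
\begin{equation}\label{eq:cut}
\gamma^*=(n-1)\frac{N}{r}.
\end{equation}

Equality in \eqref{eq:cut} is achievable at every rate \cite{WTB,YB,LWHY}, but it is expensive. The smallest known $N$ for fixed $r$ is about $r^{n/(r+1)}$. Exponential lower bounds were first proved for linear codes with optimal access or optimal update \cite{TWB,BVK}. After the work in \cite{GTC}, Alrabiah and Guruswami \cite{AG} showed that $N\ge e^{\Omega(k/r)}$ for every linear code with optimal linear repair.

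This cost has led to the study of codes with bandwidth $(1+\epsilon)\gamma^*$. Rawat \textit{et al.} \cite{RTGE} obtained such codes with $N=r^{\lceil 1/\epsilon\rceil}$, independently of $n$. They also introduced $\epsilon$-MSR codes, in which every helper sends at most $(1+\epsilon)N/r$ symbols; see \cite{RRT} for later developments. Li, Liu, and Tang \cite{LLT} gave a transformation that turns a short code with optimal bandwidth into an arbitrarily long one with near-optimal bandwidth, and derived several explicit families over small fields. In all these constructions, $N$ grows exponentially in $1/\epsilon$.

Whether this growth is necessary is part of the tradeoff problem posed in \cite[Open Problem 9]{survey}. The available converses do not answer it. The bound for $\epsilon$-MSR codes in \cite{RTGE} is roughly logarithmic in $n$. The recent bounds in \cite{LW,Wu,ZLH} concern one repair at a time and depend on the field size. The arguments for $\epsilon=0$ rest on exactly invariant subspaces. If invariance is only approximate, their errors can be multiplied at each step of the induction, so that a direct adaptation survives only $O(\log(1/\epsilon))$ steps.

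In this paper, we give two arguments in which the errors add up instead. Call a helper \textit{uncoded} if it always sends a subset of its stored symbols. For fixed $r$, we prove $N\ge 2^{\Omega(\min\{n,1/\epsilon\})}$ in each of the following cases.
\begin{itemize}
\item The code is an arbitrary, possibly nonlinear, MDS code, and $r$ of its nodes are uncoded and have near-optimal load. The remaining $k$ helpers are unrestricted (Theorem \ref{thm:nonlinear}).
\item The code is a linear $\epsilon$-MSR code with one uncoded node (Theorem \ref{thm:one}).
\item The parity-check blocks are simultaneously diagonalizable, and the repair scheme is any linear one (Theorem \ref{thm:diag}).
\end{itemize}
For the repair framework of \cite{LLT} with coordinate select matrices, we obtain $\log_r(rN)=\Theta(\min\{n/r,1/\epsilon\})$ with absolute constants (Theorems \ref{thm:select} and \ref{thm:tight}). We do not settle the problem for all linear codes: those in which no helper is uncoded and the blocks are not simultaneously diagonalizable are not covered.

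Several ideas are borrowed. Lemma \ref{lem:basic} is an approximate form of the interference alignment conditions of \cite{Shah,TWB}. Lemma \ref{lem:key} was suggested by Berkowitz's treatment of slice functions \cite{Berk} and Razborov's bound on submodular complexity measures \cite{Razb}. Lemma \ref{lem:plun} adapts Petridis's proof of Pl\"unnecke's inequality \cite{Pet}, whose linear version is due to Lecouvey \cite{Lec}. The potential in Section \ref{sec:diag} comes from Fujishige's lexicographically optimal base \cite{Fuj}. Subspaces that are almost invariant under diagonal matrices were studied for interference channels in \cite{LO}.

Section II collects the preliminaries. Section III proves the generic bound, and Section IV applies it. Section V treats diagonalizable codes. Section VI compares the bounds with earlier results and with constructions, and Section VII concludes.

\section{Preliminaries}
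Throughout, $r\ge2$ and $k>r$. We write $[a,b)=\{a,\ldots,b-1\}$ and $x^+=\max\{x,0\}$.

\subsection{$(n,k)$ MDS codes}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge2$. An $(n,k)$ MDS code is a set of $|\Sigma|^{kN}$ words $(\mathbf f_0,\ldots,\mathbf f_{n-1})$, with $\mathbf f_j\in\Sigma^N$, in which any $k$ nodes determine the word. We draw the codeword uniformly, so any $k$ nodes are independent and uniform. Entropies of node contents are taken to the base $|\Sigma|$.

A linear code over $\Sigma=\mathbf F_q$ is defined by parity-check equations
\begin{equation}\label{eq:pc}
\sum_{j=0}^{n-1}A_{t,j}\mathbf f_j=\mathbf 0,\qquad t\in[0,r),
\end{equation}
with blocks $A_{t,j}$ of order $N$. Let $P$ be any set of $r$ nodes and $K$ its complement. Then \eqref{eq:pc} can be rewritten as
\begin{equation}\label{eq:sys}
\mathbf f_u=\sum_{j\in K}C_{u,j}\mathbf f_j,\qquad u\in P,
\end{equation}
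and every $C_{u,j}$ is nonsingular by the MDS property.

\subsection{Repair}
To repair node $i$, each node $j\ne i$ sends a function $\mathbf y_{i,j}$ of $\mathbf f_j$ that takes at most $|\Sigma|^{\beta_{i,j}}$ values. These messages must determine $\mathbf f_i$. Node $j$ is \textit{uncoded} if each $\mathbf y_{i,j}$ consists of $\beta_{i,j}$ entries of $\mathbf f_j$, in positions that depend only on $i$ and $j$. In a \textit{linear} repair scheme, $\mathbf y_{i,j}=R_{i,j}\mathbf f_j$ for a matrix $R_{i,j}$ of rank $\beta_{i,j}$, whose row space we denote by $T_{i,j}$.

The \textit{average excess} $\epsilon$ is defined by
\[
\frac1{n(n-1)}\sum_{i\ne j}\beta_{i,j}=(1+\epsilon)\frac Nr ,
\]
so the average repair bandwidth is $(1+\epsilon)\gamma^*$. Given $P$ and $K$ as above, define $\epsilon_P$ and $\delta_P$ by
\begin{align*}
\frac1{k(k-1)}\sum_{i,j\in K,\ i\ne j}\beta_{i,j}&=(1+\epsilon_P)\frac Nr,\\
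\frac1{kr}\sum_{i\in K,\ u\in P}\beta_{i,u}&=(1+\delta_P)\frac Nr .
\end{align*}
The mean of $\epsilon_P$ over all $P$ is $\epsilon$, and so is the mean of $\delta_P$.

For $j\in K$, let $Z_j$ denote the contents of the nodes in $K\setminus\{j\}$. For $i\in K$, put $\mathbf y_{i,P}=(\mathbf y_{i,u})_{u\in P}$ and
\[
s_i=\sum_{u\in P}\beta_{i,u}-N .
\]
The mean of $s_i$ over $K$ is $\delta_PN$.

\begin{Lemma}\label{lem:basic}
For distinct $i,j\in K$,
\[
H(\mathbf y_{i,P}\mid Z_i)=N,\qquad H(\mathbf y_{i,P}\mid Z_j)\le\beta_{i,j}+s_i .
\]
\end{Lemma}
\begin{proof}
Given $Z_i$, the variables $\mathbf y_{i,P}$ and $\mathbf f_i$ determine each other. This gives the equality. Let $Z$ be the contents of $K\setminus\{i,j\}$. Then $\mathbf f_i$ is a function of $(\mathbf y_{i,P},\mathbf y_{i,j},Z)$, and $Z_j=(Z,\mathbf f_i)$. Hence
\begin{align*}
H(\mathbf y_{i,P}\mid Z_j)&\le H(\mathbf y_{i,P},\mathbf y_{i,j}\mid Z)-H(\mathbf f_i\mid Z)\\
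&\le (N+s_i)+\beta_{i,j}-N. \qedhere
\end{align*}
\end{proof}

In particular $s_i\ge0$, that is, any $r$ helpers send at least $N$ symbols. Since $k-1\ge r$, it follows that $\epsilon,\epsilon_P,\delta_P\ge0$. For a linear code with linear repair, Lemma \ref{lem:basic} reads
\begin{equation}\label{eq:lin}
\begin{split}
\dim\sum_{u\in P}T_{i,u}C_{u,i}&=N,\\
\dim\sum_{u\in P}T_{i,u}C_{u,j}&\le\beta_{i,j}+s_i .
\end{split}
\end{equation}

\subsection{Polymatroids}
A \textit{polymatroid} on a finite set $\Omega$ will mean a nondecreasing submodular function $h:2^\Omega\to\mathbb R$ with $0\le h(A)\le|A|$ for all $A$. Examples are the rank of a set of vectors and the conditional entropy of a set of symbols.

We use Shearer's inequality \cite{Shearer} in the following form. If every element of $\Omega$ lies in exactly $w$ of the sets $S_1,\ldots,S_m\subseteq\Omega$, then
\begin{equation}\label{eq:shearer}
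\sum_{l=1}^m h(S_l)\ge w\,h(\Omega).
\end{equation}
To see this, order $\Omega$ and give each element its marginal value over its predecessors. These values sum to $h(\Omega)$, and by submodularity their sum over $S_l$ is at most $h(S_l)$.

\section{A generic lower bound}
In this section, we bound $N$ for an abstract structure that records which symbols are read in each repair.

\begin{Definition}\label{def:sys}
A \textit{repair system} consists of a set $\Omega$ that is a disjoint union of $r$ sets $E_0,\ldots,E_{r-1}$ of size $N$, a finite nonempty index set $K$, and, for each $j\in K$, a polymatroid $h_j$ on $\Omega$ and a subset $\Omega_j\subseteq\Omega$, such that
\[
h_j(\Omega)=h_j(\Omega_j)=h_j(E_u)=N,\qquad u\in[0,r).
\]
Its parameters $\delta$ and $\xi$ are given by
\[
\E|\Omega_i|=(1+\delta)N,\qquad \E\,h_j(\Omega_i)=\Big(\frac1r+\xi\Big)N,
\]
where $i$ and $j$ are independent and uniform in $K$.
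\end{Definition}

\begin{Theorem}\label{thm:generic}
Every repair system satisfies
\[
\log_r(rN)\ge\frac1{32\,r\,(\xi+\delta)} .
\]
\end{Theorem}

The idea is to show that membership in a random $\Omega_j$ is hard to predict from membership in about $1/(\xi+\delta)$ other random sets $\Omega_i$. The main tool says that, under suitable conditions, all nearly minimal spanning sets of a polymatroid are distributed in nearly the same way among the membership patterns.

\begin{Lemma}\label{lem:key}
Let $h$ be a polymatroid on $\Omega$ with $h(\Omega)=N$, let $t\ge1$, and let $S_1,\ldots,S_{2t}\subseteq\Omega$. Write $w(x)$ for the number of $l$ with $x\in S_l$. Choose a uniformly random permutation $\sigma$ of $\{1,\ldots,2t\}$, and partition $\Omega$ into cells according to the value of $w$ and membership in $S_{\sigma(1)},\ldots,S_{\sigma(t)}$.

Then there are numbers $g_c\ge0$, indexed by the cells and depending on $\sigma$, with $\sum_cg_c=N$ and the following property. For every $B\subseteq\Omega$ with $h(B)=N$, the quantity
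\[
\Lambda(B)=\sum_c\big(g_c-|B\cap c|\big)^+
\]
satisfies
\begin{equation}\label{eq:key}
\E_\sigma\Lambda(B)\le\sum_{l=1}^{2t}\big(h(S_l)-|B\cap S_l|\big)+2t\,(|B|-N).
\end{equation}
\end{Lemma}
\begin{proof}
See Appendix \ref{app:key}.
\end{proof}

The right side of \eqref{eq:key} has only $2t$ error terms, although the number of cells can be exponential in $t$.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Since $|\Omega_i|\ge h_i(\Omega_i)=N$, we have $\delta\ge0$. Every subset of $E_u$ has $h_j$-value equal to its size, so $h_j(\Omega_i)\ge|\Omega_i|/r\ge N/r$. Moreover $h_i(\Omega_i)>N/r$, so $\xi>0$. Put $\eta=\xi+\delta$ and $t=\lfloor1/(16\eta)\rfloor$. If $t=0$, the claimed bound is less than $1$ and there is nothing to prove. Assume $t\ge1$.

\textit{Step 1. The chain rule.}
Let $x$ be uniform in $\Omega$, and let $\chi_i$ be the indicator of $x\in\Omega_i$. In this proof, entropies are over $x$ and to the base $r$. For independent uniform indices $i_1,i_2,\ldots\in K$, put
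\[
\theta_s=\E\,H(\chi_{i_{s+1}}\mid\chi_{i_1},\ldots,\chi_{i_s}).
\]
Conditioning reduces entropy and the indices are exchangeable, so $\theta_s$ is nonincreasing. Therefore
\begin{equation}\label{eq:chain}
(t+1)\theta_t\le\sum_{s=0}^t\theta_s\le H(x)=\log_r(rN).
\end{equation}

\textit{Step 2. The entropy given the cell.}
Draw $j,i_1,\ldots,i_{2t}$ independently and uniformly from $K$. Apply Lemma \ref{lem:key} with $h=h_j$ and $S_l=\Omega_{i_l}$, and let $c(x)$ be the cell containing $x$. The cell determines $\chi_{i_{\sigma(1)}},\ldots,\chi_{i_{\sigma(t)}}$, so
\[
\theta_t\ge\E\,H(\chi_j\mid c(x)).
\]
Put $b_c=|\Omega_j\cap c|$. The function $b\mapsto b\log_r(|c|/b)$ is concave on $[0,|c|]$. It vanishes at both ends and equals $|c|/r$ at $b=|c|/r$. It is therefore at least $b-\frac r{r-1}(b-|c|/r)^+$, and hence at least $b-2(b-|c|/r)^+$. Using $\sum_cb_c=|\Omega_j|$ and $\sum_c|c|/r=N$, we get
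\begin{align*}
rN\,H(\chi_j\mid c(x))&\ge\sum_cb_c\log_r\frac{|c|}{b_c}\\
&\ge 2N-|\Omega_j|-2\sum_c\Big(\frac{|c|}r-b_c\Big)^+ .
\end{align*}
Next,
\[
\Big(\frac{|c|}r-b_c\Big)^+\le(g_c-b_c)^++\frac1r\sum_u\big(|E_u\cap c|-g_c\big)^+ .
\]
Since $|E_u|=N=\sum_cg_c$, we have $\sum_c(|E_u\cap c|-g_c)^+=\Lambda(E_u)$. Thus
\begin{equation}\label{eq:cell}
\begin{split}
rN\,H(\chi_j\mid c(x))\ge{}&2N-|\Omega_j|-2\Lambda(\Omega_j)\\
&-\frac2r\sum_u\Lambda(E_u).
\end{split}
\end{equation}

\textit{Step 3. Averaging.}
Let $p_x$ be the fraction of $i\in K$ with $x\in\Omega_i$. By the Cauchy--Schwarz inequality,
\[
\E|\Omega_i\cap\Omega_j|=\sum_xp_x^2\ge\frac{(1+\delta)^2N^2}{rN}\ge\frac Nr .
\]
So \eqref{eq:key} with $B=\Omega_j$ gives $\E\Lambda(\Omega_j)\le2t(\xi+\delta)N$. Also $\frac1r\sum_u|E_u\cap\Omega_i|=|\Omega_i|/r\ge N/r$, so \eqref{eq:key} with $B=E_u$ gives $\frac1r\sum_u\E\Lambda(E_u)\le2t\xi N$. Taking expectations in \eqref{eq:cell}, we obtain
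\[
r\theta_t\ge1-\delta-4t(\xi+\delta)-4t\xi\ge1-8t\eta\ge\frac12 .
\]
As $t+1\ge1/(16\eta)$, the theorem follows from \eqref{eq:chain}.
\end{proof}

\section{Lower bounds obtained from the generic bound}
We now construct repair systems from three kinds of codes.

\subsection{Arbitrary MDS codes with $r$ uncoded nodes}

\begin{Theorem}\label{thm:nonlinear}
Consider an $(n,k)$ MDS code over any alphabet, with any repair scheme. If the nodes in some set $P$ of size $r$ are uncoded, then
\[
\log_r(rN)\ge\frac1{32\,(\epsilon_P+2r\delta_P+r/k)} .
\]
\end{Theorem}
\begin{proof}
Let $\Omega$ be the set of the $rN$ symbol positions in the nodes of $P$, grouped by node into the sets $E_u$. For $j\in K$, let $\Omega_j$ be the set of positions read when node $j$ is repaired. Let $h_j(A)$ be the entropy of the symbols in $A$ conditioned on $Z_j$.

The MDS property gives $h_j(E_u)=h_j(\Omega)=N$, and Lemma \ref{lem:basic} gives $h_j(\Omega_j)=N$. We therefore have a repair system with $\delta=\delta_P$. For $i\ne j$, Lemma \ref{lem:basic} gives $h_j(\Omega_i)\le\beta_{i,j}+s_i$. The event $i=j$ has probability $1/k$. Hence
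\[
\xi\le\frac{\epsilon_P}r+\delta_P+\frac1k ,
\]
and Theorem \ref{thm:generic} applies.
\end{proof}

\begin{Remark}
For nonlinear codes, some hypothesis of this kind is necessary. If all helpers could send arbitrary functions, we could regard $\Sigma^N$ as the alphabet and take $N=1$. For the same reason the bound must involve $\delta_P$, since a node that is always read in full is trivially uncoded.
\end{Remark}

\begin{Remark}
If repair is possible from any $d$ helpers, where $k<d<n-1$, we may puncture the code to $d+1$ nodes. The results of this paper then apply with $d-k+1$ in place of $r$.
\end{Remark}

\subsection{Linear codes with coordinate select matrices}
In the framework of \cite[Section II-C]{LLT}, node $i$ is repaired by multiplying the $t$-th equation in \eqref{eq:pc} by an $N/r\times N$ \textit{select matrix} $S_{i,t}$. The rows of $S_{i,t}A_{t,i}$, $t\in[0,r)$, must have rank $N$. For $j\ne i$, the rows of $S_{i,t}A_{t,j}$ must lie in $T_{i,j}$. We call $S_{i,t}$ a \textit{coordinate} select matrix if its rows are distinct standard basis vectors. No helper is required to be uncoded.

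\begin{Theorem}\label{thm:select}
If all blocks $A_{t,j}$ are nonsingular and all select matrices are coordinate select matrices, then
\[
\log_r(rN)\ge\frac1{32\,(\epsilon+r/n)} .
\]
\end{Theorem}
\begin{proof}
Let $\Omega$ index the $rN$ rows of the parity-check matrix, with $E_t$ indexing the $t$-th block row, and take $K=[0,n)$. Let $h_j(A)$ be the rank of the rows in $A$ restricted to the $j$-th block column. Let $\Omega_i$ be the set of rows selected for node $i$.

This is a repair system with $\delta=0$. Since $h_j(\Omega_i)\le\beta_{i,j}$ for $i\ne j$, we have $\xi\le\epsilon/r+1/n$. Now apply Theorem \ref{thm:generic}.
\end{proof}

\subsection{Linear $\epsilon$-MSR codes with one uncoded node}
For a linear code, the basis of a single uncoded node can be carried over to the other nodes.

\begin{Theorem}\label{thm:one}
Let a linear $(n,k)$ MDS code have a linear repair scheme with $\beta_{i,j}\le(1+\epsilon)N/r$ for all $i\ne j$. If one node is uncoded, then
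\[
\log_r(rN)\ge\frac1{32r\,\big(8r\epsilon+1/(k-1)\big)} .
\]
\end{Theorem}
\begin{proof}
Let $p$ be the uncoded node. Choose $P\ni p$ and a node $z\in K$, and use $K\setminus\{z\}$ as the index set. For $u\in P$, put $M_u=C_{p,z}C_{u,z}^{-1}$, and let $E_u$ index its rows. Let $h_j(A)$ be the rank of the rows of the matrices $M_uC_{u,j}$ indexed by $A$. Let $\Omega_i^0$ consist, in each $E_u$, of the positions read at node $p$ in the repair of node $i$. Thus
\[
h_j(\Omega_i^0)=\dim\sum_{u\in P}T_{i,p}M_uC_{u,j}.
\]

Both $T_{i,u}$ and $T_{i,p}M_u$ lie in
\[
Q_{i,u}=\Big(\sum_{v\in P}T_{i,v}C_{v,z}\Big)C_{u,z}^{-1}.
\]
Since $s_i\le\epsilon N$, \eqref{eq:lin} gives $\dim Q_{i,u}\le(1+(r+1)\epsilon)N/r$. Since $s_i\ge0$, every $T_{i,v}$ with $v\in P$ has dimension at least $(1-(r-1)\epsilon)N/r$. So both subspaces have codimension at most $2\epsilon N$ in $Q_{i,u}$. Consequently, for every $j$,
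\[
\Big|h_j(\Omega_i^0)-\dim\sum_{u\in P}T_{i,u}C_{u,j}\Big|\le2r\epsilon N .
\]
By \eqref{eq:lin}, adding at most $2r\epsilon N$ elements to $\Omega_i^0$ gives a set $\Omega_i$ with $h_i(\Omega_i)=N$. The resulting repair system has
\[
\delta\le(2r+1)\epsilon,\qquad \xi\le\Big(4r+\frac{r+1}r\Big)\epsilon+\frac1{k-1}.
\]
Hence $\xi+\delta\le8r\epsilon+1/(k-1)$, and Theorem \ref{thm:generic} completes the proof.
\end{proof}

\section{A lower bound for diagonalizable codes}\label{sec:diag}
Codes with diagonal blocks have the optimal update property \cite{YB}. Examples are the first code in \cite{YB} and the codes $\mathcal C_1$ and $\mathcal C_5$ in \cite{LLT}. Their helpers send sums of symbols, so they need a different argument.

We call a linear code \textit{diagonalizable} if its blocks $A_{t,j}$ are simultaneously diagonalizable over the algebraic closure $\mathbf F$ of $\mathbf F_q$. This class also contains every scalar MDS code over $\mathbf F_{q^N}$, viewed as an array code over $\mathbf F_q$.

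\begin{Theorem}\label{thm:diag}
For a diagonalizable $(n,k)$ MDS code and any linear repair scheme with average excess $\epsilon$,
\[
\ln(2N)\ge\frac1{160\,r\,\big((r+1)\epsilon+1/k\big)} .
\]
\end{Theorem}

We multiply vectors of $\mathbf F^N$ entrywise and call a vector a \textit{unit} if it has no zero entry. For subspaces $U$ and $X$, we write $UX$ for the span of all products. Given units $a_j$, $j\in K$, define
\[
D(X)=\E_j\big[\dim(X+a_jX)-\dim X\big].
\]
For independent uniform indices $j_1,j_2,\ldots\in K$, define
\[
U_0=\mathrm{span}(\mathbf 1),\qquad U_s=U_{s-1}+a_{j_s}U_{s-1}.
\]
Although $U_s$ can have dimension $2^s$, the next lemma shows that it hardly enlarges a suitable subspace of an almost invariant space.

\begin{Lemma}\label{lem:plun}
For every subspace $H\subseteq\mathbf F^N$ and integer $m\ge1$, there is a subspace $X\subseteq H$ such that, for $0\le s\le m$,
\[
\dim(H/X)+2\,\E\dim(U_sX/X)\le4mD(H).
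\]
\end{Lemma}

For a subspace $U$ containing $\mathbf 1$, let $\nu_U(A)$ be the dimension of its restriction to the positions in $A\subseteq[0,N)$. Put
\[
\Phi(U)=\max_y\sum_{x\in[0,N)}\ln y_x ,
\]
where $y$ ranges over the positive vectors with $\sum_{x\in A}y_x\le\nu_U(A)$ for all $A$. Then $\Phi(U_0)=-N\ln N$, and $\Phi(U)\le0$ because $y_x\le1$.

\begin{Lemma}\label{lem:pot}
Let $U$ be a subspace containing $\mathbf 1$, let $a$ be a unit, let $X$ be any subspace, and put $G=UX$. Then
\[
\Phi(U+aU)-\Phi(U)\ge\frac12\big(\dim X-\dim(G\cap a^{-1}G)\big).
\]
\end{Lemma}

Both lemmas are proved in Appendix \ref{app:diag}.

\begin{proof}[Proof of Theorem \ref{thm:diag}]
\textit{Step 1. A general inequality.}
Let $a_i$ be units and $H_i$ subspaces, for $i\in K$. Put
\[
\bar D=\E_iD(H_i),\qquad \tau=\E_i\big[\dim H_i-\dim(H_i\cap a_iH_i)\big].
\]
We claim that, for every integer $m\ge1$,
\begin{equation}\label{eq:core}
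N\ln N\ge\frac m2\,(\tau-4m\bar D).
\end{equation}
Let $X_i\subseteq H_i$ be given by Lemma \ref{lem:plun}. Fix $s\in[0,m)$, and put $i=j_{s+1}$ and $G=U_sX_i$. Since $X_i\subseteq G$ and $X_i\subseteq H_i$,
\[
\dim(G\cap a_i^{-1}G)\le\dim(H_i\cap a_iH_i)+2\dim(G/X_i).
\]
The index $i$ is independent of $U_s$. Lemmas \ref{lem:plun} and \ref{lem:pot} therefore give
\[
\E\big[\Phi(U_{s+1})-\Phi(U_s)\big]\ge\frac12(\tau-4m\bar D).
\]
Summing over $s$ proves \eqref{eq:core}.

\textit{Step 2. The parameters of the code.}
Choose $P$ with $\epsilon_P+r\delta_P\le(r+1)\epsilon$, which is possible by averaging. Put
\[
b=N/r,\qquad \eta=\epsilon_P+r\delta_P+1/k .
\]
Extending the field to $\mathbf F$ and changing the basis preserve \eqref{eq:lin}. We may thus assume that all $A_{t,j}$ are diagonal. Then each $C_{u,j}$ is diagonal, and its diagonal is a unit $c_{u,j}$.

Draw an ordered pair $u\ne v$ from $P$ and an index $z$ from $K$, uniformly and independently. Put
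\[
c_j=c_{u,j}/c_{v,j},\quad a_j=c_j/c_z,\quad H_i=T_{i,u},\quad H_i'=T_{i,v}.
\]
The distance $\mathrm d(X,Y)=2\dim(X+Y)-\dim X-\dim Y$ is a metric on subspaces and is invariant under multiplication by units. Let $e_{i,j}=\mathrm d(c_jH_i,H_i')$ and $n_i=\dim H_i+\dim H_i'$. By \eqref{eq:lin},
\begin{gather*}
e_{i,j}\le2(\beta_{i,j}+s_i)-n_i\quad(j\ne i),\\
n_i-2s_i\le e_{i,i}\le n_i .
\end{gather*}
For the lower bound on $e_{i,i}$, note that $r$ subspaces of total dimension $N+s_i$ that span $\mathbf F^N$ have pairwise intersections of dimension at most $s_i$.

We have $\E n_i=2(1+\delta_P)b$ and $\E s_i=r\delta_Pb$. Hence, for independent uniform $i$ and $j$,
\[
\E\,e_{i,j}\le2b\Big(\epsilon_P+(r-1)\delta_P+\frac{1+\delta_P}k\Big)\le2b\eta .
\]
The triangle inequality gives
\begin{align*}
\dim(H_i+a_jH_i)-\dim H_i&=\tfrac12\mathrm d(c_jH_i,c_zH_i)\\
&\le\tfrac12(e_{i,j}+e_{i,z}),\\
\dim H_i-\dim(H_i\cap a_iH_i)&=\tfrac12\mathrm d(c_iH_i,c_zH_i)\\
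&\ge\tfrac12(e_{i,i}-e_{i,z}).
\end{align*}
Averaging over $u,v,z$ as well, we get $\E\bar D\le2b\eta$ and $\E\tau\ge b(1-2\eta)$.

\textit{Step 3. The choice of $m$.}
Taking the expectation of \eqref{eq:core} gives
\[
\ln N\ge\frac m{2r}(1-10m\eta).
\]
If $\eta\le1/20$, take $m=\lfloor1/(20\eta)\rfloor\ge1/(40\eta)$ to get $\ln N\ge1/(160r\eta)$. If $\eta>1/20$, then $1/(160r\eta)<\ln2$. In both cases the theorem follows from $\eta\le(r+1)\epsilon+1/k$.
\end{proof}

\section{Comparisons}
We first check the bounds against the constructions of \cite{LLT}. The alphabet size is not restricted here.

\begin{Theorem}\label{thm:tight}
Let $0<\epsilon\le1$ and $k>r$.
\begin{itemize}
\item[(i)] Among the codes of Theorem \ref{thm:select} with average excess at most $\epsilon$, the least $N$ satisfies
\[
\log_r(rN)=\Theta\big(\min\{n/r,1/\epsilon\}\big),
\]
with absolute constants.
\item[(ii)] Among all MDS codes having an uncoded set $P$ of $r$ nodes with $\epsilon_P,\delta_P\le\epsilon$, the least $N$ satisfies
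\[
\log(2N)=\Theta\big(\min\{n,1/\epsilon\}\big),
\]
with constants depending only on $r$.
\item[(iii)] The estimate in (ii) also holds among diagonalizable codes with linear repair and average excess at most $\epsilon$.
\end{itemize}
\end{Theorem}
\begin{proof}
The lower bounds are Theorems \ref{thm:select}, \ref{thm:nonlinear}, and \ref{thm:diag}.

For the upper bounds in (i) and (ii), put $m=\min\{\lceil n/r\rceil,\lceil2/\epsilon\rceil\}\ge2$ and $n'=rm$. Take the code $\mathcal C_4'$ of \cite[Section IV-C]{LLT} with $N=r^m$, and keep only the first $n'$ block columns of its parity-check matrix. This MDS code has optimal bandwidth, nonsingular blocks, coordinate select matrices, and uncoded nodes.

If $n\le n'$, delete further block columns. Otherwise apply the transformation of \cite[Section III]{LLT}. It preserves the last three properties, and it yields an MDS code with $\beta_{i,j}=N$ if $i\equiv j\pmod{n'}$ and $\beta_{i,j}=N/r$ otherwise. Each node is congruent to at most $(n-1)/n'$ other nodes, and $n-1\le2(k-1)$. So the average excess, $\epsilon_P$, and $\delta_P$ are all at most $2(r-1)/n'\le\epsilon$.

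For (iii), put $n'=\lceil r/\epsilon\rceil$. If $n>n'$, the code $\mathcal C_5$ of \cite[Section V]{LLT} has diagonal blocks, $N=r^{n'}$, and excess at most $(r-1)/n'$. If $n\le n'$, the first code of \cite{YB} has diagonal blocks, $N=r^n$, and optimal bandwidth.
\end{proof}

\begin{table*}[t]
\centering
\caption{Lower bounds on the sub-packetization level. The constants hidden in $\Omega(\cdot)$ are absolute.}
\label{tab:cmp}
\begin{tabular}{|l|l|l|l|l|}
\hline
Result & Code & Repair & Bandwidth & Lower bound on $N$\\
\hline\hline
\cite{TWB,BVK} & linear & all nodes uncoded & optimal & $r^{\Omega(k/r)}$\\
\hline
\cite{AG} & linear & linear & optimal & $e^{\Omega(k/r)}$\\
\hline
\cite{RTGE} & linear & linear & $\epsilon$-MSR & roughly $\log n$\\
\hline\hline
Theorem \ref{thm:nonlinear} & arbitrary & arbitrary, $r$ nodes uncoded & $\epsilon_P,\delta_P\le\epsilon$ & $r^{\Omega(\min\{k,1/\epsilon\}/r)-1}$\\
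\hline
Theorem \ref{thm:select} & linear, nonsingular blocks & coordinate select matrices & average excess $\epsilon$ & $r^{\Omega(\min\{n/r,1/\epsilon\})-1}$\\
\hline
Theorem \ref{thm:one} & linear & linear, one node uncoded & $\epsilon$-MSR & $r^{\Omega(\min\{k/r,1/(r^2\epsilon)\})-1}$\\
\hline
Theorem \ref{thm:diag} & diagonalizable & linear & average excess $\epsilon$ & $\frac12e^{\Omega(\min\{k/r,1/(r^2\epsilon)\})}$\\
\hline
\end{tabular}
\end{table*}

Table \ref{tab:cmp} lists the earlier bounds together with the new ones. We note the following.
\begin{itemize}
\item The new bounds remain exponential for $\epsilon>0$, and none of them depends on the alphabet size.
\item Theorem \ref{thm:nonlinear} extends the optimal-access bounds even at $\epsilon=0$, up to the constant in the exponent. It needs no linearity, and only $r$ of the $n$ nodes have to be uncoded.
\item For fixed $r$, an excess of $O(1/n)$ already forces $N=2^{\Omega(n)}$ in these classes. Thus an additional download of $O(N)$ symbols per repair does not remove the exponential dependence on the length.
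\item Under the hypotheses of Theorem \ref{thm:tight}, the transformation of \cite{LLT} and the code $\mathcal C_5$ are optimal up to a constant factor in the exponent. In case (ii), neither nonlinear codes nor computation at the other $k$ helpers can improve the order of $\log N$.
\end{itemize}
The constants have not been optimized, so the bounds are informative only for small $\epsilon$. Apart from Theorem \ref{thm:select}, we do not know whether their dependence on $r$ is the best possible.

\section{Conclusion}
We proved that near-optimal repair bandwidth requires a sub-packetization level exponential in $\min\{n,1/\epsilon\}$ for arbitrary MDS codes with $r$ lightly loaded uncoded nodes, for linear $\epsilon$-MSR codes with one uncoded node, and for diagonalizable codes with linear repair. The same question for unrestricted linear codes remains open. Our results show what a linear $\epsilon$-MSR code with a subexponential level would have to look like. No node could be made uncoded by a change of its basis, and the parity-check blocks could not be simultaneously diagonalizable.

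\appendices

\section{Proof of Lemma \ref{lem:key}}\label{app:key}
We say that a polymatroid $g$ is \textit{separated} by a partition of $\Omega$ if $g(A)=\sum_cg(A\cap c)$ for all $A$, where $c$ ranges over the cells. For $S\subseteq\Omega$, put
\[
g^S(A)=g(A\cap S)+g(A\cup S)-g(S).
\]
This is the direct sum of the restriction of $g$ to $S$ and the contraction of $g$ by $S$. It is a polymatroid, with $g^S\le g$ by submodularity and $g^S(S)=g(S)$. If $g$ is separated by a partition, then $g^S$ is separated by the refinement of that partition by $S$, and $g^S(c)=g(c)$ for every cell $c$ of the original partition.

We shall separate $h$ first by the value of $w$ and then by the sets $S_{\sigma(1)},\ldots,S_{\sigma(t)}$, one at a time. The construction does not involve $B$. Fix $B$ with $h(B)=N$.

\textit{Step 1. Separation by weight.}
Put $W_a=\{x:w(x)\ge a\}$ and $\omega=\sum_{a=1}^{2t}h(W_a)$. Define
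\[
g_0(A)=\sum_{a=0}^{2t}\Big[h\big(W_{a+1}\cup(A\cap W_a)\big)-h(W_{a+1})\Big].
\]
The $a$-th term depends only on $A\cap(W_a\setminus W_{a+1})$. By submodularity it is at most $h(A\cap W_a)-h(A\cap W_{a+1})$. Thus $g_0$ is a polymatroid separated by the level sets of $w$, with $g_0\le h$ and $g_0(\Omega)=N$. Also,
\begin{equation}\label{eq:omega}
\sum_aa\,g_0(W_a\setminus W_{a+1})=\omega .
\end{equation}
For any $W$ we have $h(B\cap W)\ge N-|B\setminus W|=|B\cap W|-(|B|-N)$. Since $h(W_0)=h(B)$ and $\sum_{a\ge1}|B\cap W_a|=\sum_l|B\cap S_l|$, it follows that
\begin{align}
N-g_0(B)&=\sum_{a=0}^{2t}\Big[h(W_a)-h\big(W_{a+1}\cup(B\cap W_a)\big)\Big]\nonumber\\
&\le\sum_{a=1}^{2t}\big[h(W_a)-h(B\cap W_a)\big]\nonumber\\
&\le\omega-\sum_l|B\cap S_l|+2t(|B|-N).\label{eq:first}
\end{align}

\textit{Step 2. A nonincreasing quantity.}
For $1\le s\le t$, let $g_s=(g_{s-1})^{S_{\sigma(s)}}$. Then $g_s(\Omega)=N$, and $g_s$ is separated by the partition $\mathcal P_s$ determined by $w$ and $S_{\sigma(1)},\ldots,S_{\sigma(s)}$.

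Let $L_s$ be the set of the $2t-s$ indices not yet used. All elements of a cell $c\in\mathcal P_s$ lie in the same number $w_s(c)$ of sets $S_l$ with $l\in L_s$. This is the purpose of Step 1. Define
\[
\Gamma_s=\sum_{l\in L_s}g_s(S_l)-\sum_{c\in\mathcal P_s}w_s(c)\,g_s(c).
\]
Applying \eqref{eq:shearer} in each cell gives $\Gamma_s\ge0$. By \eqref{eq:omega},
\begin{equation}\label{eq:gamma0}
\Gamma_0\le\sum_{l=1}^{2t}h(S_l)-\omega .
\end{equation}
Let $S=S_{\sigma(s+1)}$. In passing from $s$ to $s+1$, the second sum in $\Gamma_s$ decreases by exactly $g_{s+1}(S)=g_s(S)$. The first sum loses the term $g_s(S)$, and its other terms do not increase. Hence $\Gamma_{s+1}\le\Gamma_s$.

\textit{Step 3. The loss in one random separation.}
Condition on $\sigma(1),\ldots,\sigma(s)$, where $s<t$, and write $g=g_s$. On a cell $c\in\mathcal P_s$, apply \eqref{eq:shearer} to the polymatroid
\[
A\mapsto g(A\cap B)+g\big(A\cup(B\cap c)\big)-g(B\cap c),\qquad A\subseteq c,
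\]
whose value at $c$ is $g(c)$. Summing over the cells gives
\[
\sum_{l\in L_s}\big[g(B\cap S_l)+g(B\cup S_l)-g(B)\big]\ge\sum_cw_s(c)\,g(c).
\]
By the definition of $g^{S_l}$, this is the same as
\[
\sum_{l\in L_s}\big[g(B)-g^{S_l}(B)\big]\le\Gamma_s .
\]
The index $\sigma(s+1)$ is uniform in $L_s$, and $|L_s|>t$. So the expected value of $g_s(B)-g_{s+1}(B)$ is at most $\Gamma_0/t$. Summing over $s\in[0,t)$ gives
\[
\E_\sigma\big[g_0(B)-g_t(B)\big]\le\Gamma_0 .
\]
Now add \eqref{eq:first} and use \eqref{eq:gamma0}. The term $\omega$ cancels, and $\E_\sigma[N-g_t(B)]$ is at most the right side of \eqref{eq:key}.

Finally, put $g_c=g_t(c)$ for $c\in\mathcal P_t$. Then $\sum_cg_c=N$. Since $g_t(B\cap c)\le\min\{g_c,|B\cap c|\}$, we have $\Lambda(B)\le N-g_t(B)$. This proves the lemma. \hfill$\square$

\section{Proofs of Lemmas \ref{lem:plun} and \ref{lem:pot}}\label{app:diag}

\begin{proof}[Proof of Lemma \ref{lem:plun}]
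The function $D$ is nonnegative and satisfies
\[
D(X+Y)+D(X\cap Y)\le D(X)+D(Y).
\]
Since units commute, $D(gX)=D(X)$ for every unit $g$. Let $X$ minimize $mD(X)-\dim X$ over the subspaces of $H$. Comparison with $H$ gives
\begin{equation}\label{eq:min}
\dim(H/X)+mD(X)\le mD(H).
\end{equation}
For any subspace $G$ and unit $g$, minimality also gives
\begin{align*}
D(G+gX)-D(G)&\le D(X)-D(X\cap g^{-1}G)\\
&\le\frac1m\big(\dim X-\dim(X\cap g^{-1}G)\big)\\
&=\frac1m\big(\dim(G+gX)-\dim G\big).
\end{align*}
The space $U_sX$ is obtained from $X$ by adding finitely many spaces of the form $gX$. Therefore
\[
D(U_sX)\le D(X)+\frac1m\dim(U_sX/X).
\]
Put $z_s=\E\dim(U_sX/X)$, so that $z_0=0$. Since $j_{s+1}$ is independent of $U_s$,
\[
z_{s+1}=z_s+\E D(U_sX)\le\Big(1+\frac1m\Big)z_s+D(X).
\]
For $s\le m$, this yields $z_s\le(e-1)mD(X)\le2mD(X)$. The lemma now follows from \eqref{eq:min}.
\end{proof}

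\begin{proof}[Proof of Lemma \ref{lem:pot}]
Put $U^+=U+aU$, $\nu=\nu_U$, and $\nu^+=\nu_{U^+}$. Starting from $A_0=\emptyset$, choose $A_l\supsetneq A_{l-1}$ to minimize
\[
\lambda_l=\frac{\nu^+(A_l)-\nu^+(A_{l-1})}{|A_l\setminus A_{l-1}|},
\]
until all positions are used. Write $Y_l=A_l\setminus A_{l-1}$. Minimality shows that the $\lambda_l$ are nondecreasing, and $\lambda_1>0$ because $\mathbf 1\in U^+$. By submodularity, for every $A$,
\begin{align*}
\nu^+(A)&\ge\sum_l\big[\nu^+(A_{l-1}\cup(A\cap Y_l))-\nu^+(A_{l-1})\big]\\
&\ge\sum_l\lambda_l|A\cap Y_l| .
\end{align*}
So the vector equal to $\lambda_l$ on $Y_l$ is admissible for $U^+$, and $\Phi(U^+)\ge\sum_l|Y_l|\ln\lambda_l$.

Let $V_l$ be the space of restrictions to $Y_l$ of the vectors of $U$ that vanish on $A_{l-1}$. Define $V_l^+$ from $U^+$ in the same way. Then $\dim V_l=\nu(A_l)-\nu(A_{l-1})$ and $\dim V_l^+=\lambda_l|Y_l|$.

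Let $y$ be admissible for $U$. We use $\ln(y_x/\lambda_l)\le y_x/\lambda_l-1$ for $x\in Y_l$. We then sum by parts, using $\sum_{x\in A_l}y_x\le\nu(A_l)$ and the fact that $1/\lambda_l$ is nonincreasing. This gives
\begin{equation}\label{eq:abel}
\Phi(U)\le\Phi(U^+)+\sum_l\Big(\frac{\dim V_l}{\lambda_l}-|Y_l|\Big).
\end{equation}

Put $V_l'=V_l\cap a^{-1}V_l$, and let $O_l\subseteq Y_l$ be the set of positions at which all vectors of $V_l'$ vanish. By the choice of $A_l$, the restriction of $V_l^+$ to $O_l$ has dimension at least $\lambda_l|O_l|$. Its kernel contains $V_l'$, so $\dim V_l'\le\lambda_l(|Y_l|-|O_l|)$. Since $V_l+aV_l\subseteq V_l^+$,
\[
2\dim V_l\le\dim V_l^++\dim V_l'\le\lambda_l\,(2|Y_l|-|O_l|).
\]
Together with \eqref{eq:abel}, this shows that
\begin{equation}\label{eq:O}
\Phi(U^+)-\Phi(U)\ge\frac12\sum_l|O_l| .
\end{equation}

It remains to bound $|O_l|$ from below. Let $X_l$ be the space of restrictions to $Y_l$ of the vectors of $X$ supported in $A_l$. Then $\sum_l\dim X_l=\dim X$. Let $B_l$ be the space of vectors of $G\cap a^{-1}G$ supported in $Y_l$. The sets $Y_l$ are disjoint, so $\sum_l\dim B_l\le\dim(G\cap a^{-1}G)$.

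Since $\mathbf F$ is infinite, there is $v\in V_l'$ whose zero set in $Y_l$ is exactly $O_l$. Choose $u,u'\in U$ that vanish on $A_{l-1}$ and restrict on $Y_l$ to $v$ and $av$, respectively. Let $x\in X$ be supported in $A_l$. Then $ux$ and $u'x$ lie in $G$, both are supported in $Y_l$, and $aux=u'x$. Hence $ux\in B_l$.

Multiplication by $v$ therefore maps $X_l$ into $B_l$, with a kernel of dimension at most $|O_l|$. So $|O_l|\ge\dim X_l-\dim B_l$. Summing over $l$ and using \eqref{eq:O} completes the proof.
\end{proof}

\end{document}
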